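\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\area{\operatorname{area}}
\def\la{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title{Abundance of stochastic entire functions with two singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a transcendental entire function can preserve an ergodic probability measure which is equivalent to Lebesgue measure on the plane. Moreover, there is an entire function $f$ with two singular values such that $f(az+b)$ has this property for a set of parameters $(a,b)\in\C^2$ of positive Lebesgue measure. This gives a counterpart for entire functions of the theorems of Jakobson and Rees.
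\end{abstract}

\section{Introduction}

A chaotic map has a good statistical description when almost every orbit is equidistributed with respect to one absolutely continuous probability measure. M.~Jakobson \cite{Ja} proved that this happens for a set of real quadratic maps of positive measure, and M.~Rees \cite{Re1} proved the same for rational maps of the sphere. Other proofs, by parameter exclusion, are due to M.~Benedicks and L.~Carleson \cite{BC} in the real case and to M.~Aspenberg \cite{As} in the complex case. In this paper we ask whether transcendental entire functions can behave in this way.

For the classical examples the answer is negative. Almost every orbit of $e^z$ accumulates only on the orbit of $0$ and at infinity \cite{Ly,Re2}. In the sine family, a set of positive area always escapes to infinity \cite{Mc}. Misiurewicz exponential maps have no absolutely continuous invariant probability measure \cite{DS,KS1}, and they are density points of hyperbolic parameters \cite{Do2}. In the positive direction, $\sigma$-finite invariant measures were constructed in \cite{KU}, and finite ones for certain meromorphic functions with poles in \cite{KS2}, see also \cite{Do1}. We know of no earlier example of a transcendental entire function with an invariant probability measure equivalent to Lebesgue measure. We construct such functions, and show that they can have positive measure in parameter space.

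Let $g$ be a transcendental entire function, $g^n$ its $n$-th iterate, $J(g)$ its Julia set and $V$ its set of critical values. We will work with the following properties.

\begin{Def}[Stochastic map]
The map $g$ is \emph{stochastic} if it preserves an ergodic probability measure which is equivalent to Lebesgue measure on $\C$.
\end{Def}

\begin{Def}[Bounded criticality]
The map $g$ has \emph{bounded criticality} if $V$ is finite, $g$ has no finite asymptotic values, and the local degree of $g$ is everywhere at most some number $d$.
\end{Def}

\begin{Def}[Thickness]\label{thick}
The map $g$ is \emph{thick} if there are $c,R_1>0$ and $\Lambda>1$ such that, for all large $R$,
\[
\area\{z: R<|z|<\Lambda R,\ |g(z)|<R_1\}\ge cR^2 .
\]
\end{Def}

Thickness is a uniform version of the condition used by A.~Eremenko and M.~Lyubich \cite{EL} to prove that escaping sets have zero area. The exponential map is thick and the cosine has bounded criticality, but neither has both properties. We will see that C.~Bishop's quasiconformal folding \cite{Bi} provides functions which have both.

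Given $f$ with critical values $\pm1$, we consider the family
\[
g_\la(z)=f(az+b),\qquad \la=(a,b)\in\C^*\times\C .
\]
Up to affine conjugacy it consists of all maps $A\circ f\circ B$ with $A$ and $B$ affine. Our main result is the following.

\begin{Thm}\label{main}
Let $f$ be a thick transcendental entire function of bounded criticality with critical values $\pm1$. Suppose that $f$ is even and $f(0)=1$. Then there is a parameter $\la_0$ such that $g_{\la_0}$ is postsingularly finite and stochastic, and $\la_0$ is a Lebesgue density point of a Borel set of stochastic parameters.
\end{Thm}

Functions satisfying these hypotheses exist (Lemma~\ref{exist}), so we obtain the following.

\begin{Cor}\label{cor}
There is a transcendental entire function $f$ with two singular values such that $f(az+b)$ is stochastic for a set of parameters $(a,b)\in\C^2$ of positive Lebesgue measure.
\end{Cor}

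The proof has two parts. We first show that, for most parameters near $\la_0$, the derivatives along both singular orbits satisfy a summability condition. The induction is on scales rather than on time. It propagates a form of the backward contraction property of J.~Rivera-Letelier \cite{RL}, and at each scale it discards only the parameters for which a first return is unusually deep; compare \cite{ALS,GaS}. The reduction to complex lines on which the transversality sum of G.~Levin \cite{Le} does not vanish, followed by Fubini's theorem, is as in \cite{ABC}. We then show that thick summable maps with $J(g)=\C$ are stochastic (Theorem~\ref{acip}). Near the critical values we follow the strategy of \cite{NS,BRSS}, using the shrinking neighbourhoods of \cite{Pr,GrS}. Thickness prevents the mass from being lost at infinity.

\section{Preliminaries}

We write $B(z,r)$ for Euclidean discs, $\D=B(0,1)$, and $B_\delta=\bigcup_{v\in V}B(v,\delta)$. Near infinity we measure everything relative to $\jp z=1+|z|$. Thus we put
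\[
U(y,s)=B(y,s\jp y),\qquad
|W|=\frac{\diam W}{\inf_{z\in W}\jp z},\qquad
\|Dg^n(z)\|=|(g^n)'(z)|\frac{\jp z}{\jp{g^n(z)}},
\]
and call $|W|$ the \emph{size} of $W$. The notation $X\lesssim Y$ means that $X\le CY$, where $C$ does not depend on the points, scales and iterates under consideration. For $v\in V$ let
\[
\xi_n=\xi_n(v)=g^n(v),\qquad D_n=D_n(v)=\|Dg^n(v)\| .
\]

\begin{Def}[Summability]
Let $\tau=1/(8d)$. A map $g$ of bounded criticality is \emph{summable} if for every $v\in V$ we have $\xi_n(v)\notin V$ for all $n\geq1$, and $\sum_{n\ge0}D_n(v)^{-\tau}<\infty$.
\end{Def}

A \emph{pullback of order $n$} of a domain $E$ is a component of $g^{-n}(E)$. An orbit $x_0,\dots,x_n$ with $x_n\in E$ determines a \emph{chain} $W_0,\dots,W_n=E$, where $W_k$ is the pullback of order $n-k$ containing $x_k$.

If $g$ has bounded criticality, then $g^n$ has no finite asymptotic values and its critical values lie in $\bigcup_{j<n}g^j(V)$. Suppose that $E\ne\C$ is simply connected and contains at most one of these points. Then every pullback of order $n$ is simply connected, and $g^n$ acts on it as $z\mapsto z^k$ in suitable conformal coordinates. We use this fact without further mention.

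We also note that if $E$ contains at most one point of a given cycle of period at least two, then so does every pullback $W$ of $E$. Hence $W$ omits a point of the cycle, and
\begin{equation}\label{omit}
\dist(x,\partial W)\lesssim\jp x\qquad\text{for all }x\in W .
\end{equation}

The next two lemmas are standard.

\begin{Lem}\label{koebe}
Let $W\ne\C$ be simply connected and let $h:W\to B(y,R)$ be proper and holomorphic of degree at most $d$. Suppose that $|h(x)-y|\le R/2$, and put $\varrho=\dist(x,\partial W)$. For $0<t\le1/4$, the component of $h^{-1}(B(h(x),tR))$ containing $x$ contains $B(x,t\varrho/2)$ and is contained in $B(x,Ct^{1/d}\varrho)$, where $C$ depends only on $d$.
\end{Lem}

\begin{proof}
The first inclusion is the Schwarz lemma. In conformal coordinates centred at $x$ and $h(x)$, the map $h$ is a Blaschke product of degree at most $d$, and its modulus on the component is less than $2t$. So the component lies in a connected union of at most $d$ discs of pseudo-hyperbolic radius $(2t)^{1/d}$. The second inclusion follows from Koebe's theorem.
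\end{proof}

\begin{Lem}[\cite{EL}]\label{log}
Let $V\cup\{g(0)\}\subset B(0,R_0)$, where $g$ has bounded criticality. Every branch of $g^{-1}\circ\exp$ is univalent on the half-plane $\operatorname{Re}\zeta>\log R_0$ and omits $0$. In particular, by Koebe's theorem,
\[
|zg'(z)|\ge \tfrac14|g(z)|\log(|g(z)|/R_0)\qquad\text{when }|g(z)|>R_0 .
\]
\end{Lem}

\subsection{Thick functions}

We use the folding lemma from the proof of \cite[Theorem 1.1]{Bi}. Let $\mathbb H$ be the right half-plane, and call the components of $i\mathbb R\setminus\pi i\mathbb Z$ \emph{unit segments}.

\begin{Lem}[Bishop]\label{fold}
Let $\{I_k\}$ be a partition of $i\mathbb R$ into intervals with endpoints in $\pi i\mathbb Z$. Suppose that their lengths are odd multiples of $\pi$, and that adjacent lengths are uniformly comparable. Then there is a quasiconformal map $\psi$ from $\mathbb H$ onto $\mathbb H$ minus a locally finite union of finite polygonal trees, of uniformly bounded valence and rooted at endpoints of the $I_k$, with the following properties.
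\begin{enumerate}
\item[(i)] The map $\psi$ extends continuously to $i\mathbb R$ and is affine on each unit segment.
\item[(ii)] Each $I_k$ is the image of one unit segment. The other unit segments are mapped onto sides of edges of the trees.
\item[(iii)] If $x,y\in i\mathbb R$ and $\psi(x)=\psi(y)$, then $\cosh x=\cosh y$.
\end{enumerate}
\end{Lem}

The following construction is in the spirit of Bishop's counterexamples to the area conjecture in \cite{Bi}.

\begin{Lem}\label{exist}
There is a function $f$ satisfying the hypotheses of Theorem~\ref{main}.
\end{Lem}

\begin{proof}
Take consecutive intervals $I_k$, $k\in\mathbb Z$, of lengths $3^{|k|}\pi$. By (iii), $G=\cosh\circ\,\psi^{-1}$ extends continuously across the trees, and it is real on $i\mathbb R$. Reflection extends $G$ to a quasiregular map of $\C$. So $F=G\circ\phi^{-1}$ is entire for some quasiconformal homeomorphism $\phi$ of $\C$ fixing $0$. The map $G$ has infinite degree. It branches only at vertices of the trees and endpoints of the $I_k$, where its value is $\pm1$ and its local degree is bounded. Each component of the preimage of a small disc consists of finitely many bounded pieces, so there are no finite asymptotic values. Thus $F$ has bounded criticality.

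By (ii), $F$ maps $e_k=\phi(I_k)$ homeomorphically onto $[-1,1]$. Let $z_k$ be the zero of $F$ on $e_k$. As $\phi$ is quasisymmetric, we have $|z_{k+1}|\lesssim|z_k|\lesssim\diam e_k$ for large $k$, and $|z_k|\to\infty$. The half of $e_k$ which is mapped to $[0,1]$ lies in a pullback of $B(1,2)$. There $F=1+\chi^j$ with $j\le d$ and $\chi$ conformal onto $B(0,2^{1/j})$, and $|\chi|\le1=|\chi(z_k)|$ on this half. By Koebe's theorem its diameter is $\lesssim1/|F'(z_k)|$. The same holds for the other half, so $|z_k|\lesssim 1/|F'(z_k)|$. Applying the Koebe $1/4$-theorem to the branch of $F^{-1}$ on $\D$, we get
\[
B(z_k,c|z_k|)\subset\{|F|<1\}
\]
for some $c>0$ and all large $k$. Hence $F$ is thick.

Choose $w$ with $F(w)=1$ and put $f(z)=F(z^2+w)$. This function is even, thick and of bounded criticality. Its critical values lie in $\{\pm1\}$, and both occur because $f$ is transcendental and has no finite asymptotic value.
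\end{proof}

\subsection{The starting map}

From here until the end of Section~\ref{excl}, $f$ is as in Theorem~\ref{main}. So $V=\{\pm1\}$ for every $g_\la$.

\begin{Lem}\label{start}
There is $\la_0=(a_0,0)$ such that $g_0=g_{\la_0}$ maps both $1$ and $-1$ to a repelling fixed point $p\in\D$, and such that for each $v\in V$ the linear form
\[
L_v(\alpha,\beta)=\sum_{j\ge0}\frac{\alpha g_0^j(v)+\beta}{(g_0^j)'(v)}
\]
is not identically zero. The map $g_0$ is summable and $J(g_0)=\C$.
\end{Lem}

\begin{proof}
Since $0$ is not an asymptotic value, $f$ has infinitely many zeros. Fix one zero $z_0$, and let $z_1$ be another of large modulus. Let $\zeta_i$ be the branch of $f^{-1}$ on $\D$ with $\zeta_i(0)=z_i$. It omits $0$, since $f(0)=1$, so $|\zeta_1'(w)|\lesssim|z_1|$ for $|w|\le1/2$. Comparing with $pz_1-z_0$ by Rouch\'e's theorem, we find a solution of $p\zeta_1(p)=\zeta_0(p)$ with $|p|<2|z_0/z_1|$.

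Put $a_0=\zeta_1(p)$. Then $g_0(\pm1)=g_0(p)=p$. As $z_1\to\infty$ we have $p\to0$ and $g_0'(p)=a_0/\zeta_0'(p)\to\infty$, while $|g_0'(v)|=|a_0/\zeta_1'(p)|$ stays bounded below. Therefore
\[
L_v(1,0)=v+\frac{p}{g_0'(v)\,(1-1/g_0'(p))}\ne0
\]
when $|z_1|$ is large. Summability is clear. An entire function with finitely many singular values has no wandering or Baker domains \cite{EL}, and the other types of Fatou components are excluded because both singular orbits land on a repelling point.
\end{proof}

\section{Lemmas}

In this section $g=g_\la$ with $\la$ near $\la_0$. We first record what $g$ inherits from $g_0$ at fixed scales. We then explain how to pass from one scale to the next, and deduce summability.

\subsection{Shrinking of pullbacks}

\begin{Lem}\label{shrink}
There is $s_0>0$ with the following property. For every $\eta>0$ there are $N\geq1$ and $s\in(0,s_0]$ such that, for all $\la$ sufficiently close to $\la_0$ and all $y\in\C$,
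\begin{enumerate}
\item[(a)] every pullback of $U(y,s_0)$ of order at least $N$ has size at most $\eta$;
\item[(b)] every pullback of $U(y,s)$ has size at most $\eta$.
\end{enumerate}
\end{Lem}

\begin{proof}
\emph{Bounded degree.} Choose a small disc $P$ around $p$. For $\la$ near $\la_0$, one component $P'$ of $g^{-1}(P)$ lies in $P$ and contains a fixed neighbourhood of $p$, and no component contains both $1$ and $-1$. Fix a repelling cycle of $g_0$ of period at least two; it persists near $\la_0$. Choose $s_0$ so small that every disc $U(y,16s_0)$ contains at most one point of this cycle and at most one point of $V$, and either lies in $P$ or misses a fixed neighbourhood of $p$.

Fix $N$ and take $\la$ so close to $\la_0$ that the points $g^j(\pm1)$, $1\le j\le N$, lie in both of these neighbourhoods of $p$. Call a simply connected domain \emph{free} if it contains none of these points and at most one point of $V$. An orbit of length $n\le N$ ending in a free domain can meet a critical point only at its last step. So $g^n$ has degree at most $d$ on the pullbacks of a free domain. A simply connected subdomain of $P$ pulls back univalently, either into $P'$ or to a free domain. By induction, all pullbacks of $U(y,16s_0)$ of order at most $N$ are simply connected and have degree at most $d$. By Lemma~\ref{koebe} and \eqref{omit}, every pullback $W$ of $U(y,s)$ of order at most $N$, where $s\le2s_0$, satisfies
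\begin{equation}\label{holder}
|W|\le C_0s^{1/d},
\end{equation}
with $C_0$ independent of $N$.

\medskip\noindent
\emph{Shrinking at one time.} We claim that for each $\eta>0$ there is $N$ such that, for $\la$ close to $\la_0$, the pullbacks of $U(y,s_0)$ of order exactly $N$ have size at most $\eta$. Otherwise, for every $N$ there is a parameter $\la_N$, as close to $\la_0$ as we wish, and a chain $W_0,\dots,W_N=U(y,s_0)$ along some orbit $(x_k)$ with $|W_0|>\eta$. By \eqref{holder}, all the sizes $|W_k|$ are bounded below independently of $N$.

Let $(W_k')$ be the chain of $U(y,2s_0)$ along the same orbit. The two inclusions in Lemma~\ref{koebe} give $U(x_k,\eta')\subset W'_k$, with $\eta'>0$ independent of $k$ and $N$. Using \eqref{holder} again,
\begin{equation}\label{trap}
g_{\la_N}^j(U(x_k,\eta'))\subset W_{k+j}'\subset U(x_{k+j},C_0),\qquad k+j\le N .
\end{equation}
For $j=1$ this bounds $\|Dg_{\la_N}(x_k)\|$. By Lemma~\ref{log}, the points $x_1,\dots,x_N$ therefore lie in a fixed compact set. Now take $k=1$ in \eqref{trap} and let $N\to\infty$ along a subsequence on which $x_1$ converges. We find a disc on which the iterates of $g_0$ are uniformly bounded, contrary to $J(g_0)=\C$.

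\medskip\noindent
\emph{Iteration.} Given $\eta$, choose $s\le s_0$ with $C_0s^{1/d}\le\eta$, and take $N$ from the claim applied to $s/2$. A pullback of $U(y,s_0)$ of order $N$ then lies in a disc $U(x,s)$. By induction the same holds for every positive multiple of $N$. Applying \eqref{holder} to the remaining steps proves (a) and (b).
\end{proof}

\subsection{Expansion away from the critical values}

\begin{Lem}\label{outside}
For every $\delta>0$ there are $c>0$ and $\theta>1$ such that the following holds for $\la$ sufficiently close to $\la_0$. If $g^k(x)\notin B_\delta$ for $1\le k\le n$, then $\|Dg^n(x)\|\ge c\theta^n$.
\end{Lem}

\begin{proof}
Take $s$ from Lemma~\ref{shrink} with $\eta=\delta/3$, and consider the chain of $U(g^n(x),s)$ along the orbit of $x$. A set of size at most $\delta/3$ which meets $V$ lies in $B_\delta$. So $W_1,\dots,W_n$ miss $V$, and $g^n$ is univalent on $W_0$. By Koebe's theorem $\|Dg^n(x)\|\ge s/(4|W_0|)$. This is always bounded below. By Lemma~\ref{shrink}(a) it is at least $2$ when $n$ exceeds a fixed number and $\la$ is close to $\la_0$. Cutting the orbit into blocks gives the result.
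\end{proof}

\subsection{Backward contraction}

By Lemma~\ref{shrink} we can fix $\bar\delta\le s_0$ such that $p\notin B_{2\bar\delta}$ and, for $\la$ near $\la_0$, all pullbacks of the discs $B(v,\bar\delta)$, $v\in V$, have size at most $1/10$. We only consider such $\la$. For $\delta\le\bar\delta$ we introduce the following property of $g$.
\begin{quote}
$H(\delta)$: if $v\in V$ and $W$ is a pullback of $B(v,\delta)$ of order at least one which meets $V$, then $\diam W\le\delta^2$.
\end{quote}

\begin{Lem}\label{initial}
Let $\delta_*>0$. If $\la$ is sufficiently close to $\la_0$, then $H(\delta)$ holds for all $\delta\in[\delta_*,\bar\delta]$.
\end{Lem}

\begin{proof}
The singular orbits stay near $p$ for a time which tends to infinity as $\la\to\la_0$. So the pullbacks in question have large order, and Lemma~\ref{shrink}(a) applies with $\eta=\delta_*^2/2$.
\end{proof}

We call a chain $W_0,\dots,W_n=B(v,\delta)$ \emph{direct} if $W_1,\dots,W_{n-1}$ miss $V$. Then $g^{n-1}$ is univalent on $W_0$, and $g^n=v+\chi^j$ on $W_0$, with $\chi$ conformal and $j\le d$. Put
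\[
\gamma=\frac1{8d},\qquad \varepsilon=\frac{\gamma}{4d}.
\]

\begin{Lem}\label{near}
There is $\delta_0>0$ such that if $\delta\le\delta_0$ and $H(\delta^{3/4})$ holds, then every pullback $W$ of a disc $B(v,\delta)$, $v\in V$, which has order $n\ge1$ and meets $B_\delta$ satisfies $\diam W\le\delta^{1+\gamma}$.
\end{Lem}

\begin{proof}
We use induction on $n$. Let $x\in W\cap B_\delta$ and let $(\widehat W_k)$ be the chain of $B(v,\delta^{3/4})$ along the orbit of $x$. If $\widehat W_0$ meets $V$, then $\diam W\le\delta^{3/2}$. If $\widehat W_k$ contains $v'\in V$ for some $0<k<n$, then $\widehat W_k\subset B(v',\delta)$. In that case $W$ lies in a pullback of $B(v',\delta)$ of order $k$, and the inductive hypothesis applies. Otherwise the chain is direct and $\dist(x,\partial\widehat W_0)<\delta$. Lemma~\ref{koebe} with $t=2\delta^{1/4}$ gives $\diam W\lesssim\delta^{1+2\gamma}$, which suffices if $\delta_0$ is small.
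\end{proof}

For large $k$ we use the two scales
\[
\delta_k=2^{-k},\qquad\rho_k=\delta_k^{\,1-\varepsilon}.
\]

\begin{Def}[Deep first return]
The critical value $v$ has a \emph{deep first return at level $k$} if there is $n\ge1$ such that $\xi_n(v)\in B_{\delta_k}$ and $\xi_j(v)\notin B_{\rho_k}$ for $1\le j<n$.
\end{Def}

\begin{Lem}[Inductive step]\label{step}
Let $k$ be large. Suppose that $H(\delta)$ holds for all $\delta\in[\delta_k,\bar\delta]$, and that neither critical value has a deep first return at level $k$. Then $H(\delta)$ holds for all $\delta\in[\delta_{k+1},\bar\delta]$.
\end{Lem}

\begin{proof}
Write $\rho=\rho_k$. Let $W_0,\dots,W_n$ be the chain of a component of $B_{\delta_k}$ along the orbit of some $v\in V$, with $n\ge1$. It is enough to show that $\diam W_0\le\delta_k^2/4$.

Let $m\ge1$ be the first time at which $\xi_m\in B_\rho$, say $\xi_m\in B(v',\rho)$. As there is no deep first return, $m<n$. So $W_m$ lies in a pullback of a component of $B_\rho$ of positive order, and it meets $B_\rho$. By Lemma~\ref{near}, $\diam W_m\le\rho^{1+\gamma}$.

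Now consider the chain $(\widehat W_j)$ of $B(v',4\rho)$ along $\xi_0,\dots,\xi_m$. By $H(4\rho)$, any $\widehat W_j$ with $j<m$ which meets $V$ has diameter at most $16\rho^2<\rho$. Hence the chain is direct, by the choice of $m$, and $\diam\widehat W_0\le16\rho^2$. Lemma~\ref{koebe} gives
\[
\diam W_0\lesssim\rho^{2+\gamma/d}=\delta_k^{\,(1-\varepsilon)(2+4\varepsilon)} .
\]
The last exponent is larger than $2$, and the lemma follows.
\end{proof}

\subsection{Summability}

Fix $l_0$ so large that $2^{1-l_0}\le\delta_0$ and
\begin{equation}\label{q}
\sum_{l\ge l_0}q_l\le\frac12,\qquad\text{where } q_l=(64\cdot2^{-l\gamma})^\tau .
\end{equation}
A point $z$ has \emph{depth} $l$ if $2^{-l-1}\le\dist(z,V)<2^{-l}$. The points of $V$ have infinite depth.

\begin{Lem}\label{gain}
Let $l\ge l_0$ and suppose that $H(\delta)$ holds for all $\delta\in[2^{-l},\bar\delta]$. Suppose that $x$ has depth at least $l$, that $g^n(x)$ has depth $l$ for some $n\geq 1$, and that $g^j(x)$ has depth less than $l$ for $0<j<n$. Then $\|Dg^n(x)\|^{-\tau}\le q_l$.
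\end{Lem}

\begin{proof}
Put $r=2^{-l}$. The disc $B(g^n(x),r/2)$ misses $V$ and lies in $B_{2r}$. Consider its chain along the orbit of $x$. If $W_j$ met $V$ for some $0<j<n$, then $H(2r)$ would give $g^j(x)\in B_r$, which is false. So $g^n$ is univalent on $W_0$. By Lemma~\ref{near}, $\diam W_0\le(2r)^{1+\gamma}$. The Koebe $1/4$-theorem gives $|(g^n)'(x)|\ge r^{-\gamma}/32$, and therefore $\|Dg^n(x)\|\ge r^{-\gamma}/64$.
\end{proof}

\begin{Lem}\label{sum}
There is $S>0$, and for every $\eta>0$ there is $N$, such that the following holds for $\la$ sufficiently close to $\la_0$, depending on $\eta$. Let $0<\rho\le\bar\delta$ and $v\in V$. If $H(\delta)$ holds for all $\delta\in[\rho,\bar\delta]$, and $\xi_j(v)\notin B_\rho$ for $1\le j\le n$, then
\[
\sum_{0\le j\le n}D_j^{-\tau}\le S,\qquad\sum_{N<j\le n}D_j^{-\tau}\le\eta .
\]
\end{Lem}

\begin{proof}
Call $j\in[1,n]$ a \emph{return} if $\xi_j$ has depth $l\ge l_0$. Its \emph{parent} is the largest $i<j$ such that $\xi_i$ has depth at least $l$. This is either $0$ or a return. Since $2^{-l}>\rho$, Lemma~\ref{gain} gives $D_j^{-\tau}\le q_lD_i^{-\tau}$. Each index has at most one child of each depth. Summing over generations and using \eqref{q}, we obtain
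\[
\Sigma:=\sum_{j\text{ a return}}D_j^{-\tau}\le2\sum_{j\text{ a child of }0}D_j^{-\tau}.
\]
If $j$ is the child of $0$ of depth $l$, then $D_j^{-\tau}\le q_l$. Moreover, $\xi_1,\dots,\xi_j$ avoid $B_{2^{-l-1}}$, and $j\to\infty$ as $\la\to\la_0$. So for each fixed $l$, Lemma~\ref{outside} shows that $D_j\to\infty$. It follows that $\Sigma\to0$ as $\la\to\la_0$, uniformly in $\rho$ and $n$.

If $j$ is not a return, let $i\le j$ be the last return before it, or $i=0$ if there is none. Lemma~\ref{outside} with $\delta=2^{-l_0}$ gives $D_j\ge c\theta^{j-i}D_i$. Hence
\[
\sum_{N<j\le n}D_j^{-\tau}\lesssim\theta^{-\tau N}+\Sigma
\]
for all $N\geq -1$, which proves both estimates.
\end{proof}

\begin{Lem}\label{allscales}
If $\la$ is close to $\la_0$ and $H(\delta)$ holds for all $\delta\in(0,\bar\delta]$, then $g$ is summable, all its cycles are repelling, and $J(g)=\C$.
\end{Lem}

\begin{proof}
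If $\xi_n(v)\in V$ for some $n\ge1$, then the pullback of $B(\xi_n,\delta)$ containing $v$ has diameter at least a fixed multiple of $\delta$. This contradicts $H(\delta)$ for small $\delta$. So Lemma~\ref{sum} applies for every $n$, and $g$ is summable.

In particular no cycle meets $V$. Let $l$ be the largest depth on a given cycle. If $l<l_0$, the cycle is repelling by Lemma~\ref{outside}. Otherwise it is repelling by Lemma~\ref{gain}, applied between its consecutive points of depth $l$. As there are no wandering or Baker domains, $J(g)=\C$.
\end{proof}

\section{Exclusion of deep first returns}\label{excl}

Fix $u=(\alpha,\beta)\in\C^2$ such that $L_v(u)\ne0$ for both $v\in V$. We consider the line $\la(t)=\la_0+tu=(a(t),b(t))$, and write $g_t=g_{\la(t)}$ and $\xi_j(t)=g_t^j(v)$. Let $\mathcal E_k(v)$ be the set of $t$ such that $g_t$ satisfies $H(\delta)$ for all $\delta\in[\delta_k,\bar\delta]$ and $v$ has a deep first return at level $k$. In this section the constants may depend on $u$.

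\begin{Lem}\label{measure}
There is $r_0>0$ such that, for all large $k$ and all $r\le r_0$, the outer measure of $\mathcal E_k(v)\cap B(0,r)$ is $\lesssim\delta_k^{2\varepsilon/d}r^2$.
\end{Lem}

\begin{proof}
Fix $t\in\mathcal E_k(v)\cap B(0,r)$, and write $g=g_t$, $\xi_j=\xi_j(t)$ and $\rho=\rho_k$. Let $n$ be the time of the deep first return, with $\xi_n\in B(v',\delta_k)$. Let $(W_j)$ be the chain of $B(v',\rho)$ along $\xi_0,\dots,\xi_n$. It is direct, by $H(\rho)$. Put $\varrho=\dist(v,\partial W_0)$. By Lemma~\ref{sum} and $\tau<1$, the sum $\sum_{j<n}D_j^{-1}$ is bounded, and its tails are uniformly small when $r_0$ is small.

\medskip\noindent
\emph{Comparison with the phase space.} For $t'$ near $t$ we have $g_{t'}=g\circ A$, where
\[
A(z)=z+(t'-t)\,\frac{\alpha z+\beta}{a(t)},\qquad |A(z)-z|\lesssim|t'-t|\jp z .
\]
We claim that there is $c_1>0$ and that there are holomorphic functions $y_0,\dots,y_n$ on $B(t,c_1\varrho)$ such that $y_0=v$ and
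\begin{equation}\label{shadow}
\xi_j(t')=g^j(y_j(t')),\qquad |y_j(t')-v|\le C|t'-t|\sum_{i<j}D_i^{-1}\le\frac{\varrho}{100}.
\end{equation}
Suppose that $y_j$ has been constructed for some $j<n$, and let $z=\xi_j(t')\in W_j$. Since $g^j$ is univalent on $B(v,\varrho)$, the image of $B(y_j,\varrho/2)$ contains a disc around $z$ of radius comparable to $|(g^j)'(v)|\varrho$. Since $|W_j|\le1/10$,
\[
|A(z)-z|\lesssim|t'-t|\jp{\xi_j}=2|t'-t|\,|(g^j)'(v)|\,D_j^{-1}.
\]
So if $c_1$ is small we may define $y_{j+1}=(g^j|_{W_0})^{-1}(A(z))$, and Koebe's theorem gives $|y_{j+1}-y_j|\le C|t'-t|D_j^{-1}$. As $g^{j+1}(y_{j+1})=g(A(z))=\xi_{j+1}(t')$, this proves the claim.

Let $y=y_n$. Then $y(t)=v$ and
\[
y'(t)=\frac1{a(t)}\sum_{j<n}\frac{\alpha\xi_j+\beta}{(g^j)'(v)} .
\]
The $j$-th term is $\lesssim D_j^{-1}$, and $n\to\infty$ as $t\to0$. By the tail estimate, $y'(t)$ is as close as we like to $L_v(u)/a_0\ne0$ when $r_0$ is small. Together with \eqref{shadow} and Cauchy's estimates, this gives $c_2\in(0,c_1)$, independent of $t$ and $k$, such that
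\begin{equation}\label{trans}
|t'-t|\lesssim|y(t')-v|\qquad\text{for all } t'\in\Delta_t:=B(t,c_2\varrho).
\end{equation}

\medskip\noindent
\emph{The proportion discarded in $\Delta_t$.} Let $t'\in\Delta_t$. By \eqref{shadow}, $\xi_n(t')\in B(v',\rho)$. For $1\le j<n$, the map $g^j$ is univalent on $B(v,\varrho)$ and omits $V$. So \eqref{shadow} and Koebe's theorem give
\[
\dist(\xi_j(t'),V)\ge\tfrac12\dist(\xi_j,V)\ge\rho/2>\delta_k .
\]
Hence, if $t'\in\mathcal E_k(v)$, its deep first return takes place at time $n$, and $g^n(y(t'))\in B(v',\delta_k)$. The preimage of this disc in $W_0$ is connected and contains $v$. By Lemma~\ref{koebe} and \eqref{trans},
\[
|t'-t|\lesssim(\delta_k/\rho)^{1/d}\varrho=\delta_k^{\varepsilon/d}\varrho .
\]
Thus $\mathcal E_k(v)\cap\Delta_t$ lies in a disc of area $\lesssim\delta_k^{2\varepsilon/d}\area\Delta_t$.

Finally, $0\notin\Delta_t$, because $\xi_n(0)=p\notin B_\rho$. So $\Delta_t\subset B(0,2r)$. By Vitali's covering lemma, $\mathcal E_k(v)\cap B(0,r)$ is covered by countably many of the discs $\Delta_t$ whose concentric fifths are pairwise disjoint. Summing over these discs proves the lemma.
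\end{proof}

\section{The invariant measure}

This section is independent of the family $g_\la$.

\begin{Thm}\label{acip}
Let $g$ be a thick transcendental entire function of bounded criticality. If $g$ is summable and $J(g)=\C$, then $g$ is stochastic.
\end{Thm}

Let $\nu$ be the normalised spherical area. Fix a cycle of period at least two. Choose $s_1\le1/4$ such that every disc $U(y,2s_1)$ contains at most one point of this cycle and at most one point of $V$.

\subsection{Mass near the critical values}

\begin{Lem}\label{alt}
Let $s\le s_1$ and $g^n(x)\in U(y,s)$. Put $j_0=1$ if $y\in V$, and $j_0=0$ otherwise. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] On the pullback of $U(y,3s/2)$ of order $n$ containing $x$, we have $g^n=y+\chi^k$ with $\chi$ conformal. Here $k\le d$, and $k=1$ if $y\notin V$.
\item[(b)] There are $v\in V$ and $j_0\le j<n$ such that $\xi_j(v)\in U(y,2s)$ and
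\[
g^{n-j}(x)\in U\bigl(v,\,C_1sD_j(v)^{-1/2}\bigr).
\]
\end{enumerate}
The constant $C_1$ depends only on $g$.
\end{Lem}

\begin{proof}
Let $\omega_j=c\sum_{v\in V}D_j(v)^{-\tau}$, with $c$ chosen so that $\sum_{j\ge0}\omega_j=1/2$. Put $r_j=s(2-\sum_{i<j}\omega_i)$, and let $Y_j$ be the pullback of $U(y,r_{j+1})$ of order $j$ containing $g^{n-j}(x)$. If $Y_j$ misses $V$ for all $j_0\le j<n$, then (a) holds.

Otherwise let $j\ge j_0$ be least such that $Y_j$ contains some $v\in V$. If $j=0$, then (b) is clear. If $j\ge1$, let $\widehat Y\supset Y_j$ be the corresponding pullback of $U(y,r_j)$. Its forward images lie in $Y_{j-1},\dots,Y_0$. So on $\widehat Y$ we have $g^j=y+r_j\jp y\chi^k$, where $k\le d$ and $\chi:\widehat Y\to\D$ is conformal. Note that
\[
\chi(Y_j)\subset B\bigl(0,1-\omega_j/(2d)\bigr),\qquad|\chi'(v)|\ge\frac{|(g^j)'(v)|}{2ds\jp y}.
\]
Since $\jp{\xi_j(v)}$ is comparable to $\jp y$, Koebe's distortion theorem gives
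\[
\diam Y_j\lesssim s\,\omega_j^{-4}D_j(v)^{-1}\lesssim sD_j(v)^{4\tau-1}\lesssim sD_j(v)^{-1/2}.
\]
In the last step we used that the $D_j(v)$ are bounded below.
\end{proof}

In case (a), the pullback of the smaller disc $U(y,s)$ has bounded size, by \eqref{omit} and Koebe's theorem. On it, $\nu$ is therefore comparable to a constant multiple of area.

\begin{Lem}\label{mass}
Let $U_s=\bigcup_{v\in V}U(v,s)$ and $M_n(s)=\nu(g^{-n}(U_s))$. There is $K$ such that $M_n(s)\le Ks^{1/d}$ for all $n\ge0$ and $s>0$.
\end{Lem}

\begin{proof}
Let $R>1$ and $Rs\le s_1$. We apply Lemma~\ref{alt}, with $y\in V$ and $Rs$ in place of $s$, to the points of $g^{-n}(U_s)$. In case (a), the preimage of $U(y,s)$ occupies at most a fraction $R^{-2/d}$ of the area of the pullback of $U(y,Rs)$. This follows from the power series formula for the area of the image of a disc under $\chi^{-1}$. Distinct pullbacks are disjoint, so
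\begin{equation}\label{rec}
M_n(s)\le C_2R^{-2/d}M_n(Rs)+\sum M_{n-j}\bigl(C_1RsD_j(v)^{-1/2}\bigr),
\end{equation}
where the sum is over the pairs $(v,j)$ with $1\le j<n$ and $\xi_j(v)\in U_{2Rs}$.

Fix $R$ with $C_2R^{-1/d}\le1/2$. The series $\sum_jD_j(v)^{-1/(2d)}$ converges, and $\xi_j(v)\notin V$ for $j\ge1$. So there is $s_2\le s_1/R$ such that
\[
(C_1R)^{1/d}\sum D_j(v)^{-1/(2d)}\le\tfrac12,
\]
where the sum is over all $(v,j)$ with $j\ge1$ and $\xi_j(v)\in U_{2Rs_2}$. Choose $K$ so that the desired estimate holds when $n=0$ and when $s\ge s_2$. The general case follows from \eqref{rec} by induction on $n$ and, for fixed $n$, by induction on $i$ for $s\in[R^{-i-1}s_2,R^{-i}s_2)$.
\end{proof}

For $s\le s_1$, let $G_n(s)$ be the set of points $x$ such that $g^n(x)\notin V$ and
\[
g^{n-j}(x)\notin U\bigl(v,C_1sD_j(v)^{-1/2}\bigr)\qquad\text{for all } v\in V \text{ and } 0\le j<n .
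\]
By Lemma~\ref{alt}, if $x\in G_n(s)$ then the branch of $g^{-n}$ taking $g^n(x)$ to $x$ is univalent on $U(g^n(x),3s/2)$. On $U(g^n(x),s)$ it has uniformly bounded distortion, both for area and for $\nu$. By Lemma~\ref{mass} and summability,
\begin{equation}\label{good}
\nu(\C\setminus G_n(s))\lesssim s^{1/d}\qquad\text{uniformly in } n .
\end{equation}

\begin{Lem}\label{uac}
For every $R$, the densities of the measures $g^n_*\nu$ are uniformly integrable on $B(0,R)$.
\end{Lem}

\begin{proof}
Tile the plane by squares of diameter $s/2$, and let $A\subset B(0,R)$ be a Borel set. If $x\in G_n(s)$ is mapped by $g^n$ into a square $Q$, then the corresponding inverse branch has bounded distortion on $Q$. Different branches have disjoint images, so
\[
\nu\bigl(G_n(s)\cap g^{-n}(A\cap Q)\bigr)\lesssim s^{-2}\area(A\cap Q).
\]
Summing over $Q$ and using \eqref{good}, we get $\nu(g^{-n}(A))\lesssim s^{1/d}+s^{-2}\area A$ for all $s\le s_1$. The lemma follows.
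\end{proof}

\subsection{Mass near infinity}

The next lemma is the only place in this section where thickness is used.

\begin{Lem}\label{tight}
There are $R,c_0>0$ such that, for all $n\ge1$,
\[
g^n_*\nu(B(0,R))+g^{n+1}_*\nu(B(0,R))\ge c_0 .
\]
\end{Lem}

\begin{proof}
By \eqref{good} we can fix $s$ such that $\nu(G_n(s))\ge1/2$ for all $n$. Let $\Lambda$ and $R_1$ be as in Definition~\ref{thick}, and let $R>R_1$ be large. Consider the rectangles
\[
Q_i=\{\zeta:\ R\Lambda^i\le|e^\zeta|<R\Lambda^{i+1},\ 0\le\operatorname{Im}\zeta<2\pi\},\qquad i\ge0 .
\]
By thickness, $|g(e^\zeta)|<R_1$ on a definite fraction of each $Q_i$.

Let $X$ be the set of $x\in G_{n-1}(s)$ with $|g^n(x)|\ge R$. For $x\in X$, write $g^n(x)=e^\zeta$ with $\zeta\in Q_i$. Let $\Phi$ be the branch of $g^{-1}\circ\exp$ taking $\zeta$ to $g^{n-1}(x)$. By Lemma~\ref{log} and Koebe's theorem, $\Phi$ has bounded distortion on $Q_i$, and $\Phi(Q_i)$ has size $\lesssim1/\log R$. So $\Phi(Q_i)\subset U(g^{n-1}(x),s)$ if $R$ is large.

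Composing $\Phi$ with the branch of $g^{-(n-1)}$ through $x$, we get an injective map $\Psi$ on $Q_i$ which has bounded distortion for $\nu$ and satisfies $g^n\circ\Psi=\exp$ and $\Psi(\zeta)=x$. The sets $\Psi(Q_i)$ obtained in this way cover $X$, and any two of them are equal or disjoint. A definite fraction of each is mapped into $B(0,R_1)$ by $g^{n+1}$. Hence $\nu(X)\lesssim g^{n+1}_*\nu(B(0,R))$. On the other hand, $\nu(X)+g^n_*\nu(B(0,R))\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acip}]
Let $\mu_n=\frac1n\sum_{k<n}g^k_*\nu$. By Lemma~\ref{uac} and the Dunford--Pettis theorem, a subsequence of the densities of $\mu_n$ converges weakly in $L^1(B(0,R))$ for every $R$. The limit is the density of a measure $\mu$ of mass at most $1$, and $\mu\ne0$ by Lemma~\ref{tight}. For every bounded Borel set $A$ and every $R$ we have, along the subsequence,
\[
\mu(g^{-1}(A)\cap B(0,R))\le\lim\mu_n(g^{-1}(A))=\lim\mu_n(A)=\mu(A).
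\]
So $g_*\mu\le\mu$. The total masses agree, and hence $\mu$ is invariant. We normalise it to be a probability measure.

We claim that if $\mu(E)>0$ and $g(E)\subset E$ up to a Lebesgue null set, then $E$ has full Lebesgue measure. Choose $R$ such that $\mu(\C\setminus B(0,R))<\mu(E)/4$. By \eqref{good} and absolute continuity, we can choose $s$ such that $\mu(\C\setminus G_n(s))<\mu(E)/4$ for all $n$. The sets
\[
E\cap G_n(s)\cap g^{-n}(B(0,R))
\]
then have $\mu$-measure at least $\mu(E)/2$. So some Lebesgue density point $x$ of $E$ belongs to infinitely many of them. For these $n$, the pullbacks of $U(g^n(x),s)$ containing $x$ have bounded distortion. They shrink to $x$, since otherwise a subsequence of iterates would be bounded near $x\in J(g)$. Passing to a limit point of $g^n(x)$, we see that $E$ has full measure in some disc. By Montel's theorem the iterates of this disc omit at most one point, and the claim follows.

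The set on which the density of $\mu$ is positive is forward invariant up to a null set. By the claim, $\mu$ is equivalent to Lebesgue measure. Applied to an arbitrary invariant set, the claim shows that $\mu$ is ergodic.
\end{proof}

\section{Conclusion and proof}

Let $f$ be as in Theorem~\ref{main} and let $\la_0$ be given by Lemma~\ref{start}. Let $\mathcal G$ be the Borel set of parameters $\la$ for which $g_\la$ is summable and has only repelling cycles. Every $g_\la$ is thick and has bounded criticality, since these properties are preserved under affine changes of variable. For $\la\in\mathcal G$ we have $J(g_\la)=\C$, so $g_\la$ is stochastic by Theorem~\ref{acip}. The same theorem applies to the postsingularly finite map $g_{\la_0}$. It remains to show that $\la_0$ is a density point of $\mathcal G$.

By Lemma~\ref{start}, almost every $u$ in the unit sphere of $\C^2$ satisfies $L_1(u)L_{-1}(u)\ne0$. Fix such a direction and a large integer $k_0$. By Lemma~\ref{initial}, if $|t|$ is small then $g_t$ satisfies $H(\delta)$ for all $\delta\in[\delta_{k_0},\bar\delta]$. Suppose in addition that $t$ belongs to none of the sets $\mathcal E_k(\pm1)$ with $k\ge k_0$. Then Lemma~\ref{step} and induction give $H(\delta)$ for all $\delta\in(0,\bar\delta]$, so $\la_0+tu\in\mathcal G$ by Lemma~\ref{allscales}. Lemma~\ref{measure} now yields
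\[
\limsup_{r\to0}\frac{\area\{t\in B(0,r):\la_0+tu\notin\mathcal G\}}{r^2}\lesssim\sum_{k\ge k_0}2^{-2k\varepsilon/d}.
\]
As $k_0$ is arbitrary, the left-hand side is zero. Integrating over $u$, by Fubini's theorem and dominated convergence, we conclude that $\mathcal G$ has Lebesgue density one at $\la_0$. This proves Theorem~\ref{main}, and Corollary~\ref{cor} follows from Lemma~\ref{exist}. \qed

\begin{thebibliography}{BRSS}

\bibitem[As]{As} M.~Aspenberg, The Collet--Eckmann condition for rational functions on the Riemann sphere, \emph{Math. Z.} 273 (2013).

\bibitem[ABC]{ABC} M.~Aspenberg, M.~Bylund and W.~Cui, Slowly recurrent Collet--Eckmann maps with non-empty Fatou set, arXiv preprint (2022).

\bibitem[ALS]{ALS} A.~Avila, M.~Lyubich and W.~Shen, Parapuzzle of the Multibrot set and typical dynamics of unimodal maps, \emph{J. Eur. Math. Soc.} 13 (2011).

\bibitem[BC]{BC} M.~Benedicks and L.~Carleson, On iterations of $1-ax^2$ on $(-1,1)$, \emph{Ann. of Math.} 122 (1985).

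\bibitem[Bi]{Bi} C.~J. Bishop, Constructing entire functions by quasiconformal folding, \emph{Acta Math.} 214 (2015).

\bibitem[BRSS]{BRSS} H.~Bruin, J.~Rivera-Letelier, W.~Shen and S.~van Strien, Large derivatives, backward contraction and invariant densities for interval maps, \emph{Invent. Math.} 172 (2008).

\bibitem[Do1]{Do1} N.~Dobbs, Nice sets and invariant densities in complex dynamics, \emph{Math. Proc. Cambridge Philos. Soc.} 150 (2011).

\bibitem[Do2]{Do2} N.~Dobbs, Perturbing Misiurewicz parameters in the exponential family, \emph{Comm. Math. Phys.} 335 (2015).

\bibitem[DS]{DS} N.~Dobbs and B.~Skorulski, Non-existence of absolutely continuous invariant probabilities for exponential maps, \emph{Fund. Math.} 198 (2008).

\bibitem[EL]{EL} A.~Eremenko and M.~Lyubich, Dynamical properties of some classes of entire functions, \emph{Ann. Inst. Fourier} 42 (1992).

\bibitem[GaS]{GaS} B.~Gao and W.~Shen, Summability implies Collet--Eckmann almost surely, \emph{Ergodic Theory Dynam. Systems} 34 (2014).

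\bibitem[GrS]{GrS} J.~Graczyk and S.~Smirnov, Non-uniform hyperbolicity in complex dynamics, \emph{Invent. Math.} 175 (2009).

\bibitem[Ja]{Ja} M.~Jakobson, Absolutely continuous invariant measures for one-parameter families of one-dimensional maps, \emph{Comm. Math. Phys.} 81 (1981).

\bibitem[KS1]{KS1} J.~Kotus and G.~\'Swi\c{a}tek, No finite invariant density for Misiurewicz exponential maps, \emph{C. R. Math. Acad. Sci. Paris} 346 (2008).

\bibitem[KS2]{KS2} J.~Kotus and G.~\'Swi\c{a}tek, Invariant measures for meromorphic Misiurewicz maps, \emph{Math. Proc. Cambridge Philos. Soc.} 145 (2008).

\bibitem[KU]{KU} J.~Kotus and M.~Urba\'nski, Existence of invariant measures for transcendental subexpanding functions, \emph{Math. Z.} 243 (2003).

\bibitem[Le]{Le} G.~Levin, Perturbations of weakly expanding critical orbits, in \emph{Frontiers in Complex Dynamics}, Princeton Univ. Press (2014).

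\bibitem[Ly]{Ly} M.~Lyubich, The measurable dynamics of the exponential, \emph{Siberian Math. J.} 28 (1987).

\bibitem[Mc]{Mc} C.~McMullen, Area and Hausdorff dimension of Julia sets of entire functions, \emph{Trans. Amer. Math. Soc.} 300 (1987).

\bibitem[NS]{NS} T.~Nowicki and S.~van Strien, Invariant measures exist under a summability condition for unimodal maps, \emph{Invent. Math.} 105 (1991).

\bibitem[Pr]{Pr} F.~Przytycki, Iterations of holomorphic Collet--Eckmann maps: conformal and invariant measures, \emph{Trans. Amer. Math. Soc.} 350 (1998).

\bibitem[Re1]{Re1} M.~Rees, Positive measure sets of ergodic rational maps, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986).

\bibitem[Re2]{Re2} M.~Rees, The exponential map is not recurrent, \emph{Math. Z.} 191 (1986).

\bibitem[RL]{RL} J.~Rivera-Letelier, A connecting lemma for rational maps satisfying a no-growth condition, \emph{Ergodic Theory Dynam. Systems} 27 (2007).

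\end{thebibliography}

\end{document}
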